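# A short proof of the soliton dynamics for generalized KdV equations in a slowly varying medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñoz proved that a subcritical gKdV soliton crosses a slowly varying medium with an error $O(\varepsilon^{1/2})$, is asymptotically stable afterwards, and does not come out pure. We reprove these theorems without constructing an approximate solution. A single functional, the mass plus an explicit correction, controls the solution before, during and after the interaction. Read backwards in time, the same estimate shows that the final defect is exactly of order $\varepsilon^{1/2}$.

## 1. Introduction and Main Results

This paper concerns real solutions of the generalized Korteweg–de Vries equation
$$u_t+(u_{xx}-\lambda u+a_\varepsilon u^m)_x=0,\qquad a_\varepsilon(x):=a(\varepsilon x),\qquad m\in\{2,3,4\}.\tag{1.1}$$
When $a\equiv1$ it has the solitons $Q_c(x-(c-\lambda)t)$. Here $Q_c(y):=c^{1/(m-1)}Q(\sqrt c\,y)$, and $Q$ is the positive even $H^1$ solution of $Q''-Q+Q^m=0$. For general $a$ the energy
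$$E_a[u]:=\int\Big(\frac12u_x^2+\frac\lambda2u^2-\frac{a_\varepsilon}{m+1}u^{m+1}\Big)$$
is conserved, but the mass $M[u]:=\frac12\int u^2$ is not.

The formal theory of Kaup and Newell [KN] and Karpman and Maslov [KM] predicts that a soliton adjusts its size to a slowly varying medium and leaves behind a shelf. The shelf has height $\varepsilon$ and length $\varepsilon^{-1}$, so its norm is of order $\varepsilon^{1/2}$.

### 1.1. Setting and hypotheses

Our assumptions are those of [Mu1]. The function $a$ is $C^3$ and, for some $K,\gamma>0$ and all $r\in\mathbb R$,
$$1<a<2,\quad a'>0,\quad a(r)-1\le Ke^{\gamma r},\quad 2-a(r)\le Ke^{-\gamma r},\quad |(a^{1/m})'''|\le K(a^{1/m})'.\tag{1.2}$$
We fix $0\le\lambda\le\lambda_0:=\frac{5-m}{m+3}$. Some statements require
$$\lambda>0\quad\text{or}\quad m=3.\tag{H}$$
Set
$$T_\varepsilon:=\frac{\varepsilon^{-1-1/100}}{1-\lambda},\qquad\theta:=\frac1{m-1}-\frac14,\qquad\Gamma(c):=c^{2\theta}(\lambda_0c-\lambda).$$
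Since $\Gamma(1)\ge0$ and $\Gamma'(c)=2\theta c^{2\theta-1}(c-\lambda)$, there is a unique $c_\infty\ge1$ with
$$\Gamma(c_\infty)=2^{2/(m-1)}\Gamma(1).$$
It equals $2^{4/(m+3)}$ if $\lambda=0$, and $1$ if $\lambda=\lambda_0$. In all cases $c_\infty\le2^{4/(m+3)}<2$, because $\Gamma(c)\ge c^{2\theta+1}\Gamma(1)$ for $c\ge1$.

### 1.2. Previous analytic results

Dejak and Sigal [DS] treated KdV with a small, slowly varying linear potential. The global description for (1.1) is due to Muñoz [Mu1]. His proof constructs an approximate solution containing a truncated shelf, and uses separate energy arguments in three time regimes. He later treated $\lambda>\lambda_0$ in [Mu2]. In [Mu3] he bounded the defect below by $\varepsilon^{1+\delta}$ and left open the gap with the upper bound $\varepsilon^{1/2}$.

For KdV with a linear potential of size one, Holmer [H] obtained the error $\varepsilon^{1/2}$ on times of order $\varepsilon^{-1}$. He used the Martel–Merle local virial estimate in place of an approximate solution. Holmer and Malik [HM] recently carried that method over to gray solitons. They also obtained sharp lower bounds, on times of order $\varepsilon^{-1}$, from localized balance laws.

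### 1.3. Main Results

We prove the three main theorems of [Mu1], the third in a stronger form. Throughout, $\|\cdot\|$ is the norm of $H^1(\mathbb R)$, $\varepsilon>0$ is sufficiently small, and $K$ is independent of $\varepsilon$.

**Theorem 1.1 (Interaction).** Let $0\le\lambda\le\lambda_0$.

1. Equation (1.1) has a solution $u\in C(\mathbb R,H^1)$ with
$$\lim_{t\to-\infty}\|u(t)-Q(\cdot-(1-\lambda)t)\|=0.\tag{1.3}$$
Its energy is $E_0:=(\lambda-\lambda_0)M[Q]$. Under (H) it is unique.
2. There are $\tilde T_\varepsilon,\rho_\varepsilon$ with $|\tilde T_\varepsilon-T_\varepsilon|\le T_\varepsilon/100$ and $(1-\lambda)T_\varepsilon\le\rho_\varepsilon\le(2c_\infty-\lambda-1)T_\varepsilon$ such that
$$\|u(\tilde T_\varepsilon)-2^{-1/(m-1)}Q_{c_\infty}(\cdot-\rho_\varepsilon)\|\le K\varepsilon^{1/2}.$$

**Theorem 1.2 (Long time behavior).** Assume also (H). Fix $0<\beta<\frac12(c_\infty-\lambda)$ and let $\varepsilon<\varepsilon_0(\beta)$. There are $c^+>0$ and a $C^1$ function $\rho$ for which $w^+(t):=u(t)-2^{-1/(m-1)}Q_{c^+}(\cdot-\rho(t))$ has the following properties.

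1. For $t\ge T_\varepsilon$, we have $\|w^+(t)\|+|c^+-c_\infty|+|\rho'(t)-c_\infty+\lambda|\le K\varepsilon^{1/2}$.
2. $\|w^+(t)\|_{H^1(x>\beta t)}\to0$ as $t\to+\infty$.
3. As $t\to+\infty$, $E_a[w^+(t)]$ converges to
$$E^+=2^{-2/(m-1)}\Gamma(c^+)M[Q]+(\lambda-\lambda_0)M[Q].$$
If $\lambda>0$, both $E^+$ and $(c^+/c_\infty)^{2\theta}-1$ lie between $K^{-1}\limsup_{t\to+\infty}\|w^+(t)\|^2$ and $K\varepsilon$. If $m=3$ and $\lambda=0$, then $\frac32E^+=(c^+/c_\infty)^{3/2}-1$.

**Theorem 1.3 (No pure soliton).** If $0<\lambda\le\lambda_0$, then
$$\|w^+(t)\|\ge K^{-1}\varepsilon^{1/2}\qquad\text{for all }t\ge T_\varepsilon.$$

*Remark 1.1.* Theorem 1.3 of [Mu1] asserts that $\limsup\|w^+(t)\|>0$. To our knowledge the sharp bound above is new. It closes the gap of [Mu3] for $0<\lambda\le\lambda_0$.

*Remark 1.2.* We quote three linear facts, none of which involves the medium: the Airy estimates of [KPV], Weinstein's coercivity, and the Martel–Merle positivity (2.7). The proof in [Mu1] also relies on such Airy estimates and on both inequalities. We need (2.7) only for asymptotic stability. As in [Mu1], uniqueness refers to the class in which the Cauchy problem is solved (§2.2).

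### 1.4. Sketch of proof

Write $u=R+z$, where $R$ is a soliton centered at $\rho$.

1. Energy conservation prescribes the mass that a soliton at $\rho$ should have. The excess $D$ of $M[u]$ over that value is essentially $\|z\|^2$.
2. The derivative $D'$ contains one term linear in $z$, a multiple of $\varepsilon\int R^mz$. Since $m\ne5$, the quantity $\int R^mz$ is almost a multiple of $J'$, where $J$ is $z$ tested against a truncated primitive of the soliton. Subtracting a multiple of $\varepsilon J$ from $D$ removes the linear term. Gronwall's lemma then gives $\|z\|^2\le K\varepsilon$.
3. The integral of the soliton changes by order one in a time of order $\varepsilon^{-1}$. So $z$ acquires an integral of order one on a set of length of order $\varepsilon^{-1}$, which forces $\|z\|^2\ge\varepsilon/K$. For $\lambda>0$ the estimate of step 2 also runs backwards, so this defect persists.

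Several ingredients have precedents. Primitives of the soliton, or of its scaling derivative, appear as test functions in [BSS], [MM3], [Mu3] and, with a truncation, in [FHR]. Corrected Lyapunov estimates appear in [DS] and [HZ]. Weighted masses that are almost monotone in either time direction come from [Mu1], as does the use of $\int u$ as an obstruction. The localization in step 3 parallels [HM, §7], and Section 6 follows the method of [MM2]. Our contribution is Proposition 4.3 and its use in both time directions.

This removes the approximate solution and its solvability theory, the modulation in time, and the repeated energy arguments. It also removes the compactness, $H^s$, backward uniqueness and spatial decay arguments of [Mu1]. Unlike [H], the analysis of the interaction needs no virial positivity.

Section 2 collects the tools and Section 3 constructs $u$. Sections 4 and 5 contain the main estimate. Section 6 treats large times, and Section 7 concludes.

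## 2. Preliminaries

### 2.1. Notation

Constants $K$ and those implicit in $O(\cdot)$ may depend on $m,\lambda,a$. We write $A\simeq B$ if $K^{-1}B\le A\le KB$, and $a_\varepsilon'(x)=\varepsilon a'(\varepsilon x)$.

Let $g=(a^{1/m})'$ and $k=g'/g$. By (1.2), $k'\le K-k^2$ on $\mathbb R$. Hence $k^2\le K$, since otherwise $k$ would blow up in one of the two directions. In particular $g(r)\le K\int_r^{r+1}g$. It follows that
$$|a''|+|a'''|\le Ka',\qquad a'(r+h)\le e^{K|h|}a'(r),\qquad a'(r)\le Ke^{-\gamma|r|}.\tag{2.1}$$

### 2.2. Cauchy problem

The function $U(t,x):=u(t,x-\lambda t)$ solves $U_t+(U_{xx}+\alpha U^m)_x=0$, where $\alpha:=a_\varepsilon(x-\lambda t)$. For an interval $I$ with $|I|\le1$, let $X(I)$ consist of the $f\in C(I,H^1)$ for which
$$\|f\|_{X(I)}:=\|f\|_{L^\infty_IH^1}+\|f_t+f_{xxx}\|_{L^1_IH^1}<\infty.$$
By [KPV], $f=e^{-t\partial_x^3}f_0$ satisfies
$$\|f_x\|_{L^4_IL^\infty_x}+\|f_{xx}\|_{L^\infty_xL^2_I}+\|f\|_{L^2_xL^\infty_I}\le K\|f_0\|.$$
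By Duhamel's formula, these three norms are bounded by $K\|f\|_{X(I)}$ for every $f\in X(I)$. The Leibniz rule and Hölder's inequality then give, for $2\le j\le4$,
$$\|(bf_1\cdots f_j)_x\|_{L^1_IH^1}\le K|I|^{1/2}\|b\|_{L^\infty_IW^{2,\infty}}\prod_i\|f_i\|_{X(I)}.\tag{2.2}$$
So the Cauchy problem is uniquely solvable by contraction in $X(I)$, with $|I|$ depending only on the $H^1$ norm of the data. A *solution* always means one for which $U$ is locally in $X$. In this class, energy conservation and the integrations by parts below are justified by mollifying in $x$.

We use Kato's identity. If $v_t+(v_{xx}-\lambda v+a_\varepsilon v^m)_x=F$, and $\psi$ is bounded together with the derivatives below, then
$$\begin{aligned}\frac d{dt}\int\psi v^2={}&\int(\psi_t-\lambda\psi_x+\psi_{xxx})v^2-3\int\psi_xv_x^2\\&+\frac2{m+1}\int(ma_\varepsilon\psi_x-a_\varepsilon'\psi)v^{m+1}+2\int\psi vF.\end{aligned}\tag{2.3}$$
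With $v=u$ and $\psi=1$ this gives
$$\frac d{dt}M[u]=-\frac1{m+1}\int a_\varepsilon'u^{m+1}.\tag{2.4}$$
With Muñoz's weight $\psi=a_\varepsilon^{1/m}$ the nonlinear term vanishes, so $M[u]$ grows at most exponentially. Energy conservation and the Gagliardo–Nirenberg inequality then bound $\|u\|$ on bounded forward time intervals. Thus every solution is global forward in time.

### 2.3. Spectral properties

For $c\in[\frac34,2]$, put $V:=mQ_c^{m-1}$ and $\mathcal L:=-\partial_y^2+c-V$. Direct computation gives
$$\mathcal LQ_c'=0,\qquad\mathcal LQ_c=-(m-1)Q_c^m,\qquad\mathcal L(yQ_c)'=-2cQ_c-(m-3)Q_c^m.\tag{2.5}$$

**Lemma 2.1.** If $w\in H^1$ and $\int wQ_c=\int wyQ_c=0$, then
$$\langle\mathcal Lw,w\rangle\ge K^{-1}\|w\|^2,\tag{2.6}$$
$$B(w):=\int\big(3w_y^2+(c-V+yV')w^2\big)-\frac{4(m-3)}{\int Q_c^2}\int wQ_c^m\int wyQ_c'\ \ge\ K^{-1}\|w\|^2.\tag{2.7}$$

For $c=1$, (2.6) is due to Weinstein [W], and (2.7) is [MM1, Proposition 6], restated as [MM2, Proposition 3]. Other values of $c$ follow by scaling.

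## 3. Construction of a soliton-like solution

**Proposition 3.1.** There is exactly one solution of (1.1) for which the convergence in (1.3) is exponentially fast.

*Proof.* We use the standard fixed point from infinity. Constants in this proof may depend on $\varepsilon$ and on the rate $\nu$ below, but not on $T$.

Let $q:=Q(x-t)$ and $w:=U-q$. The equation becomes
$$w_t+(w_{xx}+mq^{m-1}w)_x=F,\tag{3.1}$$
with
$$F=F(w):=-\Big[(\alpha-1)(q^m+mq^{m-1}w)+\alpha\sum_{j=2}^m\binom mjq^{m-j}w^j\Big]_x.$$
For a given $F$, (2.2) shows that the linear equation (3.1) is well posed. On $I_t:=[t-1,t]$ it satisfies
$$\|w\|_{X(I_t)}\le K\big(\|w(t-1)\|+\|F\|_{L^1_{I_t}H^1}\big).\tag{3.2}$$

When $F=0$, the equation reads $w_t=(\mathcal Lw)_y$, with $y=x-t$ and $c=1$. It conserves $\langle\mathcal Lw,w\rangle$ and $\int wQ$. Write $w=g+b(t)Q'$ with $\int gyQ=0$. Both conserved quantities take the same value on $g$ as on $w$, so (2.6) gives $\|g(t)\|\le K\|w(\tau)\|$. Testing the equation against $yQ$ gives $|b'|\le K\|g\|$. Hence the propagator satisfies
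$$\|\mathcal W(t,\tau)\|_{H^1\to H^1}\le K(1+|t-\tau|).\tag{3.3}$$

By (1.2) and (2.1), $\|(\alpha-1)q^{1/2}\|_{W^{2,\infty}}\le Ke^{\nu_0t}$, where $\nu_0:=\gamma\varepsilon(1-\lambda)$. For $0<\nu<\nu_0$ and $T<0$, set
$$\|w\|_*:=\sup_{t\le T}e^{-\nu t}\|w\|_{X(I_t)},\qquad\Phi(w)(t):=\int_{-\infty}^t\mathcal W(t,\tau)F(w)(\tau)\,d\tau.$$
Positive powers of $q$ are bounded in $X(I_t)$. Thus (2.2), (3.2) and (3.3) give, on the unit ball of $\|\cdot\|_*$,
$$\|\Phi(0)\|_*\le Ke^{(\nu_0-\nu)T},\qquad\|\Phi(w)-\Phi(\tilde w)\|_*\le Ke^{\nu T}\|w-\tilde w\|_*.$$
For $T$ negative enough, $\Phi$ is a contraction of this ball. Its fixed point gives a solution, which is global by §2.2.

Conversely, suppose that $\|w(t)\|$ decays exponentially. Applying (2.2) on short subintervals gives $\|w\|_{X(I_t)}\le K(\|w(t-1)\|+e^{\nu_0t})$. So $w$ lies in the unit ball for $\nu$ small and $T$ negative enough, and $w=\Phi(w)$ by (3.3). Any two such solutions therefore coincide. ∎

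## 4. Description of the interaction

### 4.1. The profile selected by the energy

Let $E^b$ be the energy with $a_\varepsilon$ replaced by a constant $b$. The function $R=b^{-1/(m-1)}Q_c$ solves $R''-cR+bR^m=0$. Scaling and the Pohozaev identities give
$$M[R]=b^{-2/(m-1)}c^{2\theta}M[Q],\qquad E^b[R]=-b^{-2/(m-1)}\Gamma(c)M[Q].$$
In particular,
$$\partial_cE^b[R]=-(c-\lambda)\,\partial_cM[R]<0\qquad\text{for }c\in[\tfrac34,2].\tag{4.1}$$

For $s\in\mathbb R$, define $c_*(s)\in[1,c_\infty]$ and $S_s$ by
$$\Gamma(c_*(s))=a(s)^{2/(m-1)}\Gamma(1),\qquad S_s:=a(s)^{-1/(m-1)}Q_{c_*(s)}.$$
Both are smooth functions of $a(s)\in[1,2]$, and $E^{a(s)}[S_s]=E_0$. The gradient of $E^{a(s)}$ at $S_s$ is $-(c_*-\lambda)S_s$. Differentiating the last identity in $s$ therefore gives
$$(c_*-\lambda)\frac d{ds}M[S_s]=-a'(s)\sigma(s),\qquad\sigma(s):=\frac1{m+1}\int S_s^{m+1}.\tag{4.2}$$

### 4.2. Decomposition of the solution

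Let $u$ be a solution of energy $E_0$, and let $\delta>0$ be a small constant independent of $\varepsilon$. Call a time interval *admissible* if, throughout it,
$$d(t):=\inf_r\|u(t)-S_{\varepsilon r}(\cdot-r)\|\le\delta.$$
On such an interval the implicit function theorem provides $C^1$ functions $c(t)$ and $\rho(t)$ with the following property. Setting $y:=x-\rho$ and $s:=\varepsilon\rho$, we have
$$u=R+z,\qquad R:=a(s)^{-1/(m-1)}Q_c(y),\qquad\int zR=\int zyR=0.$$
Indeed, at $u=S_{\varepsilon r}(\cdot-r)$ the Jacobian of the two conditions in $(c,\rho)$ is $-\operatorname{diag}(\partial_cM[R],M[R])+O(\varepsilon)$. The same theorem gives
$$\|z\|+|c-c_*(s)|+|\rho-r|\le K\|u-S_{\varepsilon r}(\cdot-r)\|\tag{4.3}$$
whenever the norm on the right is at most $2\delta$. Thus $c\in[\frac34,2]$, and $R$ and its derivatives are $O(e^{-3|y|/4})$.

We use the notation
$$\omega:=\varepsilon a'(s),\quad p:=\rho'-c+\lambda,\quad\ell:=a(s)\int R^mz,\quad n^2:=\int e^{-|y|/2}z^2,\quad N:=\|z\|^2+\omega.$$
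By (2.1), $\omega\le K\varepsilon$ and
$$|a_\varepsilon-a(s)|+a_\varepsilon'+|a_\varepsilon''|+\varepsilon^{-1}|a_\varepsilon'-\omega|\le K\omega e^{|y|/4}.\tag{4.4}$$
The remainder solves
$$z_t+\big(z_{xx}-\lambda z+a_\varepsilon(u^m-R^m)\big)_x=h:=pR_y-c'\partial_cR+f,\tag{4.5}$$
where
$$f:=\frac{\omega\rho'}{(m-1)a(s)}R-\big((a_\varepsilon-a(s))R^m\big)_x,\qquad|f|+|f_x|\le K\omega(1+|p|)e^{-|y|/2}.$$

By (4.4), $a_\varepsilon(u^m-R^m)=Vz+O(z^2+\omega e^{-|y|/2}|z|)$. Let $g(t,y)$ be Schwartz in $y$, with $|g|+|g_y|\le K$. Testing (4.5) against $g$ gives
$$\frac d{dt}\int zg=\int zg_t-\int z\mathcal Lg_y-p\int ug_y-c'\int g\,\partial_cR+O\Big(\omega(1+|p|)+\int z^2|g_y|\Big).\tag{4.6}$$

**Lemma 4.1 (Parameters).** On an admissible interval,
$$|c'|+\big|M[R]\,p-(m-3)\ell\big|\le K(n^2+\omega).$$
In particular $|p|\le K(n+\omega)$, $\ \frac15\le\rho'\le K$, and $|h|+|h_x|\le K(n+\omega)e^{-|y|/2}$.

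*Proof.* Take $g=R$ and $g=yR$ in (4.6), so that the left side vanishes. Use (2.5), together with
$$\int R\,\partial_cR>0,\qquad\int yR\,\partial_cR=0,\qquad\int R(yR)_y=M[R].$$
This yields
$$|c'|+\big|M[R]\,p-(m-3)\ell\big|\le K(n+\omega)(|p|+|c'|)+K(n^2+\omega).$$
Since $|\ell|\le Kn$ and $n+\omega$ is small, we get $|p|+|c'|\le K(n+\omega)$. Substituting this back proves the estimate. The lower bound on $\rho'$ uses $c_*-\lambda\ge\frac25$. ∎

**Lemma 4.2 (Excess of mass).** On an admissible interval, $|c-c_*(s)|\le KN$. Moreover $D:=M[u]-M[S_s]$ satisfies
$$(c-\lambda)D=\tfrac12\langle\mathcal Lz,z\rangle+O(\omega+\|z\|^3).$$

*Proof.* Expand the identity $E_a[R+z]=E_0=E^{a(s)}[S_s]$. By (4.4), the term linear in $z$ is $-(c-\lambda)\int Rz+O(\omega)=O(\omega)$. Hence
$$E^{a(s)}[S_s]-E^{a(s)}[R]=\tfrac12\langle\mathcal Lz,z\rangle-(c-\lambda)M[z]+O(\omega+\|z\|^3).$$
By (4.1), this gives $|c-c_*|\le KN$. Again by (4.1), the left side equals $(c-\lambda)(M[R]-M[S_s])+O(N^2)$. Since $M[u]=M[R]+M[z]$, the lemma follows. ∎

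### 4.3. Correction of the mass

**Proposition 4.3.** On an admissible interval there is a $C^1$ function $G\simeq N$ such that
$$G'=-\frac1{m+1}\int a_\varepsilon'z^{m+1}+O\big(\omega(N+\varepsilon)\big).\tag{4.7}$$

*Proof.* **Step 1. The linear term.** By (2.4), (4.4) and $|c-c_*|\le KN$,
$$\frac d{dt}M[u]=-\omega\sigma-\frac{\omega\ell}{a(s)}-\frac1{m+1}\int a_\varepsilon'z^{m+1}+O\big(\omega(N+\varepsilon)\big).$$
By (4.2) and Lemma 4.1,
$$\frac d{dt}M[S_s]=-\frac{\omega\sigma\rho'}{c_*-\lambda}=-\omega\sigma-\frac{(m-3)\,\omega\sigma\ell}{(c_*-\lambda)M[S_s]}+O(\omega N).$$
Subtracting, we obtain
$$D'=\omega k(s)\ell-\frac1{m+1}\int a_\varepsilon'z^{m+1}+O\big(\omega(N+\varepsilon)\big),\tag{4.8}$$
where
$$k:=\frac{(m-3)\sigma}{(c_*-\lambda)M[S_s]}-\frac1a.$$
Both $k$ and $k'$ are bounded.

**Step 2. The linear term is almost a derivative.** Define
$$J:=\int zg,\qquad g(t,y):=e^{-\varepsilon^2y^2}\int_0^yS_s(y')\,dy'.$$
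The primitive of $S_s$ is bounded, and $|c-c_*|\le KN$. Therefore
$$\|g\|_{L^2}\le K\varepsilon^{-1/2},\qquad\|g_t\|_{L^2}\le K\varepsilon^{1/2},\qquad\|g_y-R\|_{H^2}\le K(\varepsilon^{1/2}+\|z\|).$$
So replacing $g_y$ by $R$ in (4.6) costs $O\big((\|z\|+|p|)(\varepsilon^{1/2}+\|z\|)\big)=O(N+\varepsilon)$. By (2.5) and Lemma 4.1,
$$J'=(m-1)\ell-2M[R]\,p+O(N+\varepsilon)=(5-m)\ell+O(N+\varepsilon).\tag{4.9}$$

**Step 3. Conclusion.** Set
$$G:=D-\frac{\omega k(s)}{5-m}J+K_0\,\omega.$$
We have $|\omega J|\le K\omega\varepsilon^{-1/2}\|z\|\le K\omega^{1/2}\|z\|$. Hence Lemma 4.2 and (2.6) give $G\simeq N$, for a large fixed $K_0$ and small $\delta$.

By (2.1), the time derivatives of $\omega$ and of $\omega k(s)$ are $O(\varepsilon\omega)$. Their contribution to $G'$ is $O(\varepsilon\omega+\omega\varepsilon^{1/2}\|z\|)=O(\omega(N+\varepsilon))$. The terms in $\ell$ from (4.8) and (4.9) cancel, and (4.7) follows. ∎

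## 5. Stability results

Put $\Pi:=\int a_\varepsilon'|z|^{m+1}$. By (4.5), identity (2.3) applies to $v=z$ with $F=h-P_x$, where $P:=a_\varepsilon(u^m-R^m-z^m)$ satisfies
$$|P|\le Ke^{-|y|/2}|z|,\qquad|P-Vz|\le Ke^{-|y|/2}(\omega+|z|)|z|.\tag{5.1}$$

**Proposition 5.1.** Let $[t_1,t_2]$ be admissible, and let $\Delta:=a(s(t_2))-a(s(t_1))$.

1. Under (H), $\ N(t_2)+\int_{t_1}^{t_2}\Pi\,dt\le K(N(t_1)+\varepsilon\Delta)$.
2. If $\lambda>0$, then also $N(t_1)\le K(N(t_2)+\varepsilon\Delta)$.
3. Without (H), $N(t_2)\le K(N(t_1)+\varepsilon\Delta)$ holds provided $\varepsilon\int_{t_1}^{t_2}\|z\|\,dt\le1$.

*Proof.* Since $\frac d{dt}a(s)=\omega\rho'$, we have $\int_{t_1}^{t_2}\omega\,dt\le5\Delta\le5$. Part 3 follows from (4.7), the bound $\Pi\le K\varepsilon\|z\|G$, and Gronwall's lemma. If $m=3$, the first term in (4.7) equals $-\Pi/4$, and Gronwall's lemma gives part 1.

Now let $\lambda>0$. Apply (2.3) to $z$ with $\psi=a_\varepsilon-a(s)$, and put $\mathcal M:=\int\psi z^2$. Then
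$$\psi_t\le0,\qquad\psi_x=a_\varepsilon',\qquad|\psi_{xxx}|\le K\varepsilon^2a_\varepsilon'.$$
The nonlinear term is $O(\Pi)$, and $\Pi\le K\delta\int a_\varepsilon'z^2$. By (4.4), (5.1) and Lemma 4.1, the source term $2\int\psi zh+2\int(\psi z)_xP$ is $O(\omega N)$. Thus
$$\mathcal M'\le-\frac\lambda2\int a_\varepsilon'z^2+K\omega N.$$

Since $|\mathcal M|\le\|z\|^2$, we can fix $\eta>0$, independent of $\delta$, such that $G_\pm:=G\pm\eta\mathcal M\simeq N$. For $\delta$ small compared with $\eta\lambda$, (4.7) gives
$$\pm G_\pm'\le-\Pi+K\omega(G_\pm+\varepsilon).$$
Gronwall's lemma applied forwards to $G_+$ proves part 1. Applied backwards to $G_-$, it proves part 2. ∎

Set $\rho_\varepsilon:=(c_\infty-\lambda)T_\varepsilon$.

**Proposition 5.2.** Let $u$ be the solution of Proposition 3.1 or, under (H), any solution satisfying (1.3). Then there is an admissible interval $(-\infty,\tilde T_\varepsilon]$ with $\rho(\tilde T_\varepsilon)=\rho_\varepsilon$, on which
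$$N\le K\varepsilon(a(s)-1),\qquad|\rho(t)-(1-\lambda)t|\le K\varepsilon^{-1}e^{\gamma s/2}.\tag{5.2}$$
Under (H), all of $\mathbb R$ is admissible, (5.2) holds on $\mathbb R$, and $\Pi\in L^1(\mathbb R)$.

*Proof.* By (1.3), $u$ has energy $E_0$ and some half-line $(-\infty,t_*]$ is admissible. By (4.3) with $r=(1-\lambda)t$, both $N$ and $\rho-(1-\lambda)t$ tend to zero as $t\to-\infty$.

Assume (H), and let $t_1\to-\infty$ in Proposition 5.1(1). On any admissible half-line this gives the bound on $N$ in (5.2), together with $\int\Pi\,dt\le K\varepsilon$. Lemma 4.2 then gives $d(t)\le K\varepsilon^{1/2}<\delta/2$. By continuity, $\mathbb R$ is admissible.

Without (H), $\|z\|$ is integrable near $-\infty$, by Proposition 3.1 and (4.3). Proposition 5.1(3) gives the same bounds on $N$ and $d$ as long as $d\le\delta$ and $\varepsilon\int_{-\infty}^t\|z\|\le1$. While $\rho\le\rho_\varepsilon$, the bound on $N$ and $dt\le5\,ds/\varepsilon$ imply
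$$\varepsilon\int_{-\infty}^t\|z\|\le K\varepsilon^{1/2}\int_{-\infty}^{\varepsilon\rho_\varepsilon}(a(s)-1)^{1/2}ds\le K\varepsilon^{1/2-1/100}<\tfrac12.$$
Both conditions therefore persist until $\rho$ reaches $\rho_\varepsilon$.

Finally, Lemmas 4.1 and 4.2 give
$$|\rho'-(1-\lambda)|\le K\big(N^{1/2}+a(s)-1\big)\le Ke^{\gamma s/2}.$$
Integrating from $-\infty$ proves the second bound in (5.2). ∎

## 6. Asymptotics for large times

**Proposition 6.1.** Assume (H), let $0<\beta<1$, and let $u$ be as in Proposition 5.2. If $\varepsilon<\varepsilon_0(\beta)$, then as $t\to+\infty$, $c(t)$ has a limit $c^+$ and $\|z(t)\|_{H^1(x>\beta t)}\to0$.

*Proof.* Recall that $\|z\|\le K\varepsilon^{1/2}$ on $\mathbb R$, and that $\omega$ and $\Pi$ are integrable in time.

**Step 1. Virial estimate.** For $A$ large, let
$$\psi:=A\tanh(y/A),\qquad\zeta:=\operatorname{sech}(y/A),\qquad w:=\zeta z.$$
Then $\psi_x=\zeta^2$, $\ \psi_t-\lambda\psi_x=-(c+p)\zeta^2$, and $|\psi|\le\min(A,|y|)$. Also
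$$|\psi_{xxx}|+|\zeta\zeta''|\le KA^{-2}\zeta^2,\qquad\int\zeta^2z_y^2=\int w_y^2+\int\zeta\zeta''z^2.$$
From (2.3), (5.1) and Lemma 4.1 we obtain, with constants independent of $A$,
$$\begin{aligned}\frac d{dt}\int\psi z^2={}&-\int(3w_y^2+cw^2)+\int(\psi_yV-\psi V')z^2+\frac{2(m-3)\ell}{M[R]}\int\psi R_yz\\&+O\big((A^{-2}+\varepsilon^{1/2})\|w\|^2+\omega+A\Pi\big).\end{aligned}$$

The second and third terms have exponentially decaying coefficients, and $|\psi-y|+|1-\zeta|\le KA^{-2}(1+|y|)^3$. Replacing $(\psi,\psi_y,z)$ by $(y,1,w)$ in these terms therefore costs $O(A^{-2}\|w\|^2)$. It turns the first line into $-B(w)$.

For the same reason, $|\int wQ_c|+|\int wyQ_c|\le KA^{-2}\|w\|$. Apply (2.7) to the projection of $w$ orthogonal to $Q_c$ and $yQ_c$. Fixing $A$ large, we get
$$\frac d{dt}\int\psi z^2\le-K^{-1}\|w\|^2+K(\omega+\Pi).$$
Since $\int\psi z^2$ is bounded,
$$\mathcal R(t):=\int e^{-|y|/2}(z_x^2+z^2)+\omega+\Pi\quad\text{belongs to }L^1(\mathbb R).$$
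By Lemma 4.1, $c'$ is integrable, so $c^+$ exists.

**Step 2. Monotonicity.** For $x_0\in\mathbb R$, let
$$\phi:=\Big(1+\exp\big(-\tfrac{\sqrt\beta}2(x-\tfrac\beta2t-x_0)\big)\Big)^{-1}.$$
Then $\phi_t=-\frac\beta2\phi_x$, $\ |\phi_{xx}|\le\phi_x$, and $|\phi_{xxx}|\le\frac\beta4\phi_x$. Constants below do not depend on $x_0$. By (2.3), (5.1) and Lemma 4.1,
$$\frac d{dt}\int\phi z^2\le-\int\phi_x\Big(3z_x^2+\frac\beta8z^2\Big)+K\mathcal R.\tag{6.1}$$

To localize the energy, put
$$Y:=a_\varepsilon(u^m-R^m),\quad W:=z_{xx}+Y,\quad Z:=\frac{u^{m+1}-R^{m+1}}{m+1}-R^mz,\quad\mathcal E:=z_x^2-2a_\varepsilon Z.$$
Equation (4.5) reads $z_t-\lambda z_x=h-W_x$. Integration by parts gives
$$\begin{aligned}\frac d{dt}\int\phi\mathcal E={}&\int\big(-3\phi_xW^2+2\phi_xYW-2\phi_{xx}z_xW\big)-\Big(\frac\beta2+\lambda\Big)\int\phi_x\mathcal E\\&+2\int\phi\Big(z_xh_x-Yh+\lambda a_\varepsilon'Z-a_\varepsilon(u^m-R^m-mR^{m-1}z)(R_t-\lambda R_x)\Big).\end{aligned}$$
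The first integral is at most $\int\phi_x(z_x^2+Y^2)$. Moreover $Y^2+|Z|\le K(|z|^{m+1}+e^{-|y|/2}z^2)$, and the second line is $O(\mathcal R)$ by Lemma 4.1. Hence
$$\frac d{dt}\int\phi\mathcal E\le\int\phi_x\big(z_x^2+K\varepsilon^{1/2}z^2\big)+K\mathcal R.\tag{6.2}$$

Fix $K_1\ge1$ so that $\mathcal E+K_1z^2\simeq z_x^2+z^2$ pointwise. By (6.1) and (6.2), $\mathcal F:=\int\phi(\mathcal E+K_1z^2)$ satisfies $\mathcal F'\le K\mathcal R$. For large $t$ we have $\phi\ge\frac12$ on $\{x>\beta t\}$. Thus, for all $t_0$ and $x_0$,
$$\limsup_{t\to+\infty}\|z(t)\|_{H^1(x>\beta t)}^2\le K\mathcal F(t_0)+K\int_{t_0}^\infty\mathcal R\,dt.$$
Let $x_0\to+\infty$, so that $\mathcal F(t_0)\to0$. Then let $t_0\to+\infty$. ∎

## 7. Proof of the Main Theorems

### 7.1. Proof of Theorem 1.1

Existence is Proposition 3.1, and the value of the energy follows from (1.3). Under (H), let $u$ be any solution satisfying (1.3). By (5.2) and Lemma 4.2,
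$$\|u(t)-Q(\cdot-(1-\lambda)t)\|\le K\varepsilon^{-1}e^{\gamma s/2},$$
and $s=\varepsilon(1-\lambda)t+o(1)$ as $t\to-\infty$. The convergence is thus exponential, and uniqueness follows from Proposition 3.1.

For $s\ge0$, (5.2) and Lemmas 4.1 and 4.2 give
$$|c-c_\infty|+|a(s)-2|\le K(\varepsilon+e^{-\gamma s}),\qquad\|z\|+|\rho'-c_\infty+\lambda|\le K(\varepsilon^{1/2}+e^{-\gamma s}).\tag{7.1}$$
By (5.2), the time $t_0$ at which $\rho=0$ is $O(\varepsilon^{-1})$. Consequently
$$\tilde T_\varepsilon=t_0+\int_0^{\rho_\varepsilon}\frac{d\rho}{\rho'}=T_\varepsilon+O(\varepsilon^{1/2}T_\varepsilon+\varepsilon^{-1}),$$
which is within $T_\varepsilon/100$ of $T_\varepsilon$. The bounds on $\rho_\varepsilon=(c_\infty-\lambda)T_\varepsilon$ hold because $c_\infty\ge1$. At time $\tilde T_\varepsilon$ we have $s\ge\varepsilon^{-1/100}$, so (7.1) proves part 2. ∎

### 7.2. Proof of Theorem 1.2

Take $\rho$ from §4.2 and $c^+$ from Proposition 6.1. For $t\ge T_\varepsilon$ we have $s\ge\varepsilon(t-t_0)/5\ge\varepsilon^{-1/100}/10$. Thus (7.1) gives
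$$|c^+-c_\infty|+\|w^+(t)-z(t)\|\le K\varepsilon\qquad(t\ge T_\varepsilon),\tag{7.2}$$
and part 1 follows. Since $\|w^+-z\|\to0$, Proposition 6.1 gives part 2.

Write $u=R^++w^+$. The cross terms in $E_a[R^++w^+]$ are bounded by $K\int e^{-|y|/2}(|w^+|+|w^+_x|)$. They tend to zero by part 2, since $\rho(t)-\beta t\to+\infty$. Also $E_a[R^+]\to-2^{-2/(m-1)}\Gamma(c^+)M[Q]$. This proves the formula for $E^+$, which can be rewritten as
$$E^+=2^{-2/(m-1)}M[Q]\,\big(\Gamma(c^+)-\Gamma(c_\infty)\big).$$

If $\lambda>0$, then $E_a[w]\simeq\|w\|^2$ for small $w$. This gives the bounds on $E^+$. Since $\Gamma'(c_\infty)>0$, we also have $E^+\simeq(c^+/c_\infty)^{2\theta}-1$.

If $m=3$ and $\lambda=0$, then $M[Q]=2$, $\Gamma(c)=c^{3/2}/3$ and $c_\infty^{3/2}=2$. This gives the last identity. ∎

### 7.3. Proof of Theorem 1.3

Let $L\ge1$, and define $t_\pm$ by $s(t_\pm)=\pm L$. Until $L$ is fixed, constants do not depend on it. By (5.2), Proposition 5.1(2) and (2.1), for every $t\ge t_+$,
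$$\|z(t_-)\|^2+\|z(t_+)\|^2\le K\|z(t)\|^2+K\varepsilon e^{-\gamma L}.\tag{7.3}$$

We have $t_+-t_-\le10L/\varepsilon$. So the points $\varepsilon(\rho(\tau)+\lambda\tau)$, for $\tau\in[t_-,t_+]$, fill an interval of length at most $KL$. Choose a smooth cutoff $\Theta$ equal to $1$ within distance $1$ of this interval and supported within distance $2$, with $\|\Theta\|_{C^3}\le K$. Put $\chi(\tau,x):=\Theta(\varepsilon(x+\lambda\tau))$. Equation (1.1) gives
$$\frac d{d\tau}\int\chi u=\int\chi_{xxx}u+\int\chi_xa_\varepsilon u^m.$$
For $\tau\in[t_-,t_+]$ we have $|y|\ge1/\varepsilon$ on the support of $\chi_x$. The right side is therefore
$$O\big(\varepsilon^{5/2}+\varepsilon\|z\|^2+\varepsilon e^{-1/\varepsilon}\big)=O(\varepsilon^2).$$
Hence $\int\chi u$ changes by at most $KL\varepsilon$ between $t_-$ and $t_+$.

On the other hand, let $\mathcal I(s):=\int S_s$. By Lemma 4.2, (5.2) and the Cauchy–Schwarz inequality,
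$$\int\chi u=\mathcal I(s)+O\big(\varepsilon+(L/\varepsilon)^{1/2}\|z\|\big)\qquad\text{on }[t_-,t_+].$$
Combining these two facts with (7.3), we find for all $t\ge t_+$ that
$$\mathcal I(-L)-\mathcal I(L)\le KL^{1/2}\big(\varepsilon^{-1/2}\|z(t)\|+e^{-\gamma L/2}\big)+KL\varepsilon.$$
As $L\to\infty$, the left side tends to
$$\Big(1-(c_\infty/2)^{1/(m-1)}c_\infty^{-1/2}\Big)\int Q,$$
which is positive because $1\le c_\infty<2$. Fix $L$ large, and then take $\varepsilon$ small. We obtain
$$\|z(t)\|\ge K^{-1}\varepsilon^{1/2}\qquad\text{for all }t\ge t_+.$$
Since $t_+\le K/\varepsilon\le T_\varepsilon$, the theorem follows from (7.2). ∎

By (4.3), the same lower bound holds for $d(t)$. Together with uniqueness, this shows that for $0<\lambda\le\lambda_0$ no solution satisfying (1.3) converges in $H^1$ to $2^{-1/(m-1)}Q_{c_\infty}(\cdot-r(t))$ with $r(t)\to+\infty$. Thus there is no pure soliton-like solution in the sense of [Mu1].

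## References

[BSS] J. L. Bona, P. E. Souganidis and W. A. Strauss, *Stability and instability of solitary waves of Korteweg–de Vries type*, Proc. Roy. Soc. London A 411 (1987), 395–412.

[DS] S. I. Dejak and I. M. Sigal, *Long-time dynamics of KdV solitary waves over a variable bottom*, Comm. Pure Appl. Math. 59 (2006), 869–905.

[FHR] L. G. Farah, J. Holmer and S. Roudenko, *Instability of solitons – revisited, I: the critical generalized KdV equation*, arXiv:1711.03187.

[H] J. Holmer, *Dynamics of KdV solitons in the presence of a slowly varying potential*, Int. Math. Res. Not. (2011); arXiv:1001.1583.

[HM] J. Holmer and N. Malik, *Effective dynamics of gray solitons in a slowly varying momentum field*, arXiv:2611.40193.

[HZ] J. Holmer and M. Zworski, *Soliton interaction with slowly varying potentials*, Int. Math. Res. Not. (2008).

[KM] V. I. Karpman and E. M. Maslov, *Perturbation theory for solitons*, Soviet Phys. JETP 46 (1977).

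[KN] D. J. Kaup and A. C. Newell, *Solitons as particles, oscillators, and in slowly changing media: a singular perturbation theory*, Proc. Roy. Soc. London A 361 (1978), 413–446.

[KPV] C. E. Kenig, G. Ponce and L. Vega, *Well-posedness of the initial value problem for the Korteweg–de Vries equation*, J. Amer. Math. Soc. 4 (1991), 323–347.

[MM1] Y. Martel and F. Merle, *Asymptotic stability of solitons for subcritical generalized KdV equations*, Arch. Ration. Mech. Anal. 157 (2001), 219–254.

[MM2] Y. Martel and F. Merle, *Asymptotic stability of solitons of the subcritical gKdV equations revisited*, Nonlinearity 18 (2005), 55–80.

[MM3] Y. Martel and F. Merle, *Inelastic interaction of nearly equal solitons for the quartic gKdV equation*, Invent. Math. 183 (2011); arXiv:0910.3204.

[Mu1] C. Muñoz, *Soliton dynamics for generalized KdV equations in a slowly varying medium*, Anal. PDE 4 (2011), 573–638; arXiv:0912.4725.

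[Mu2] C. Muñoz, *Dynamics of soliton-like solutions for slowly varying, generalized gKdV equations: refraction vs. reflection*, arXiv:1009.4905.

[Mu3] C. Muñoz, *Inelastic character of solitons of slowly varying gKdV equations*, arXiv:1107.5328.

[W] M. I. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985), 472–491.
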